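\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}

\title{Monotone unimodality is not preserved under convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A symmetric law on $\R^d$ is monotone unimodal if it satisfies Anderson's inequality, that is, if the mass of every symmetric convex set decreases when the set is moved away from the origin along a ray. On the real line these are the symmetric unimodal laws, and they are closed under convolution. This paper shows that closure fails in every dimension $d\geq 2$, which settles a question left open by the work of Dharmadhikari and Jogdeo from 1976. The convolution of two smooth, compactly supported, monotone unimodal densities can approximate any even profile along a segment, and it can have arbitrarily many modes. The proof rests on an extension theorem for functions that satisfy Anderson's inequality only locally. As an application, we show that a symmetric law with compact support in a hyperplane preserves monotone unimodality under convolution exactly when it is central convex unimodal.
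\end{abstract}

\section{Introduction}
The class of monotone unimodal laws goes back to \citet{Anderson1955}, who proved that an even density with convex superlevel sets gives less and less mass to a symmetric convex set as the set is shifted along a ray. \citet{Sherman1955} extended the inequality to mixtures and limits of such densities, which are now called central convex unimodal. \citet{DJ1976} then took the inequality itself as a definition of multivariate unimodality. Both classes are treated in Chapter~2 of the monograph by \citet{DJ1988}.

\begin{definition}\label{def:MU}
A symmetric probability law $\mu$ on $\R^d$ is \emph{monotone unimodal} if $s\mapsto \mu(C+sx)$ is non-increasing on $[0,\infty)$ for every $x\in\R^d$ and every convex Borel set $C$ with $C=-C$. We denote the class of these laws by $\mathcal{M}(\R^d)$, and for a density $f$ we write $f\in\mathcal{M}(\R^d)$ if its law is in the class.
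\end{definition}

For $d=1$ this is the class of symmetric unimodal laws, which is closed under convolution by a theorem of \citet{Wintner1938}. The question is whether Wintner's theorem extends to $\mathcal{M}(\R^d)$: if two independent random vectors satisfy Anderson's inequality, does their sum? Our main result shows that, along a segment through the origin, the density of the sum can have essentially any even shape. Points of $\R^d$ are written as $(t,y)\in\R\times\R^{d-1}$.

\begin{theorem}\label{thm:main}
Let $d\geq 2$, let $\varphi\in C^\infty(\R)$ be even and let $\varepsilon>0$. There are densities $f,h\in\mathcal{M}(\R^d)\cap C_c^\infty(\R^d)$ and constants $a\in\R$, $b>0$ such that the function $p$ defined by
\[
(f*h)(t,0)=a+b\,p(t)
\]
satisfies $\lvert p^{(j)}-\varphi^{(j)}\rvert<\varepsilon$ on $[-1,1]$ for $j=0,1,2$. Moreover, if $\lvert t\rvert\leq 1$, $p'(t)=0$ and $p''(t)<0$, then $(t,0)$ is a strict local maximum of $f*h$ in $\R^d$.
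\end{theorem}

The difficulty in constructing monotone unimodal laws is that Definition~\ref{def:MU} has to be verified for all symmetric convex sets, including very long ones, for which the inequality is close to an equality. We deal with the long sets once and for all in Theorem~\ref{thm:extension}, which says that a smooth function satisfying Anderson's inequality in a ball agrees, on a smaller ball and up to an affine change of its values, with a monotone unimodal density. Its proof uses the $L^2$ approach to the inequalities of \citet{Prekopa1973} and \citet{BL1976}, as in \citet{HS1994} and \citet{Cordero2005}. The idea of keeping the gradient term in that argument and exploiting it through a Poincar\'e inequality is found in \citet{BBN2003}.

Choosing an oscillating profile in Theorem~\ref{thm:main} answers the question.

\begin{corollary}\label{cor:main}
The class $\mathcal{M}(\R^d)$ is closed under convolution if and only if $d=1$. For all $d\geq 2$ and $N\geq 2$ there are $f,h\in\mathcal{M}(\R^d)\cap C_c^\infty(\R^d)$ such that $f*h$ has at least $N$ strict local maxima and has no local maximum at the origin. In particular, $f*h$ is not star unimodal about any point, and the product density $f\otimes h$ is not in $\mathcal{M}(\R^{2d})$.
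\end{corollary}

The earlier results on this question are positive ones for smaller classes. Central convex unimodality is preserved under convolution \citep{Sherman1955,DJ1976,Kanter1977}, and this underlies the unimodality of symmetric stable and symmetric self-decomposable laws in $\R^d$ \citep{Kanter1977,Wolfe1978}. \citet{DJ1976} showed that the convolution of a monotone unimodal law with a central convex unimodal law is monotone unimodal. Closure of $\mathcal{M}(\R^d)$ would therefore have followed from Sherman's conjecture that the two classes coincide. \citet{Wells1978} disproved the conjecture with a planar example, but this does not decide whether the larger class is closed under convolution, and we are not aware of any later answer.

Section~\ref{sec:applications} contains further consequences. Proposition~\ref{prop:characterization} is a converse to the convolution theorem of Dharmadhikari and Jogdeo: for laws with compact support in a hyperplane, the assumption of central convex unimodality cannot be weakened at all. We also recover the theorem of Wells, with smooth densities and in every dimension $d\geq 2$.

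\section{Preliminaries and classes of unimodal distributions}
We write $B_r$ for the closed Euclidean ball of radius $r$ about the origin, $\lvert C\rvert$ for the Lebesgue measure of $C$, and $e=(1,0)\in\R\times\R^{d-1}$. The family of compact convex sets $C=-C$ in $\R^d$ with non-empty interior is denoted by $\K^d$. The Hessian of $F$, viewed as a bilinear form, is $D^2F[\cdot,\cdot]$, and $\lVert\cdot\rVert$ is the Hilbert--Schmidt norm.

We use two classical theorems. By \citet{Anderson1955}, an even density with convex superlevel sets is monotone unimodal. By \citet{Prekopa1973}, the convolution of integrable log-concave functions is log-concave. We also use the layer-cake formula in the following form: if $g\geq 0$ is even and integrable with convex superlevel sets, then $g=\int_0^\infty\mathbf{1}_{\{g>a\}}\,da$, and each set $\{g>a\}$ is null or differs from a member of $\K^d$ by a null set.

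\begin{definition}[Central convex unimodality]
A law on $\R^d$ is \emph{central convex unimodal} if it lies in the weakly closed convex hull of the uniform laws on the sets in $\K^d$. We denote this class by $\mathcal{C}(\R^d)$.
\end{definition}

\begin{definition}[Star unimodality]
A continuous density is \emph{star unimodal} about $m\in\R^d$ if it is non-increasing along every ray starting at $m$.
\end{definition}

A density that is star unimodal about $m$ has no strict local maximum other than $m$. Taking $C$ to be a small ball in Definition~\ref{def:MU} shows that a continuous density in $\mathcal{M}(\R^d)$ is star unimodal about the origin.

For an even function $F\in C^2(\R^d)$, $C\in\K^d$ and $x\in\R^d$, put
\begin{equation}\label{eq:A}
A_F(C,x)=-\int_C x\cdot\nabla F(z+x)\,dz=-\int_0^1\!\!\int_C D^2F(z+\sigma x)[x,x]\,dz\,d\sigma .
\end{equation}
The two expressions agree because $\nabla F$ is odd, so that $\int_C\nabla F=0$. We have $s\frac{d}{ds}\int_{C+sx}F=-A_F(C,sx)$. A symmetric convex set is null or, up to a null set, an increasing union of members of $\K^d$. Hence, for an even density $f\in C^2(\R^d)$,
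\begin{equation}\label{eq:criterion}
f\in\mathcal{M}(\R^d)\quad\Longleftrightarrow\quad A_f(C,x)\geq 0\ \text{ for all } C\in\K^d,\ x\in\R^d .
\end{equation}

The next lemma is the special case that we need of the convolution theorem of \citet{DJ1976}. We include the short proof.

\begin{lemma}\label{lem:DJ}
If $\mu\in\mathcal{C}(\R^d)$ and $f\in\mathcal{M}(\R^d)\cap C_c^\infty(\R^d)$, then $\mu*f\in\mathcal{M}(\R^d)$.
\end{lemma}
\begin{proof}
For fixed $C$ and $x$, the number $A_{\mu*f}(C,x)$ is the integral against $\mu$ of a bounded continuous function. We may therefore assume that $\mu$ is uniform on a set in $\K^d$. Then $g=\mathbf{1}_C*\mu$ is even and log-concave, and
\[
A_{\mu*f}(C,x)=-\int_{\R^d} g(z)\,x\cdot\nabla f(z+x)\,dz .
\]
This is non-negative by the layer-cake formula and \eqref{eq:criterion}.
\end{proof}

\section{The local Anderson property}\label{sec:local}
The quantity \eqref{eq:A} makes sense for functions that are neither positive nor integrable, and its sign can be studied one direction at a time. This section develops that weaker notion and shows how to pass from it to monotone unimodal densities. From now on $d\geq 2$.

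\begin{definition}
Let $E$ be a linear subspace of $\R^d$. An even function $F\in C^\infty(\R^d)$ has the \emph{Anderson property along $E$ on $B_r$} if $A_F(C,x)\geq 0$ for all $C\in\K^d$ and $x\in E$ with $C+x\subseteq B_r$. If this holds for every $r$, we say that $F$ has the Anderson property along $E$.
\end{definition}

If $C+x\subseteq B_r$, then $C-x\subseteq B_r$ by symmetry. By convexity $C+\sigma x\subseteq B_r$ for $\lvert\sigma\rvert\leq 1$, and in particular $C\subseteq B_r$ and $\lvert x\rvert\leq r$.

\begin{example}\label{ex:dual}
Let $q\in C^\infty(\R^{d-1})$ be even and satisfy
\begin{equation}\label{eq:q}
\int_K q(y)\,dy\geq 0\quad\text{for all } K\in\K^{d-1}.
\end{equation}
Let $\theta\in C^\infty(\R)$ be even, with $\kappa=\theta''$ non-negative and non-increasing on $[0,\infty)$. Then $F(t,y)=-\theta(t)q(y)$ has the Anderson property along $\R e$, although $q$ may take negative values. Indeed, \eqref{eq:A} and the substitution $z\mapsto -z$ give
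\[
A_F(C,se)=s^2\int_C k_s(t)q(y)\,dt\,dy,\qquad k_s(t)=\frac12\int_{-1}^1\kappa(t+\sigma s)\,d\sigma .
\]
The function $k_s=k_{-s}$ is even and non-negative, and for $s>0$ and $t\geq 0$ its derivative is $(\kappa(t+s)-\kappa(t-s))/(2s)\leq 0$. Its superlevel sets are thus symmetric intervals, and it suffices to show that $\int_{C'}q(y)\,dt\,dy\geq 0$ for $C'=C\cap\{\lvert t\rvert\leq a\}$, $0<a\leq\infty$. This integral equals $\int\ell(y)q(y)\,dy$, where $\ell(y)$ is the length of $\{t:(t,y)\in C'\}$. Since $\ell$ is even and concave on its support, the claim follows from \eqref{eq:q} and the layer-cake formula.
\end{example}

\begin{example}\label{ex:axis}
Let $G\in C^\infty(\R^d)$ be any even function, let $\rho\in C^\infty(\R^{d-1})$ be even and non-negative with $\rho(0)>0$, and let $r>0$. For large $\Lambda$, the function
\[
F(t,y)=G(t,y)-\Lambda t^2\rho(y)
\]
has the Anderson property along $\R e$ on $B_r$. To see this, choose $\delta\in(0,1)$ with $\rho(y)\geq\rho(0)/2$ for $\lvert y\rvert\leq\delta r$. If $C+se\subseteq B_r$, then $\delta C\subseteq C\cap B_{\delta r}$, and \eqref{eq:A} yields
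\[
A_F(C,se)\geq s^2\lvert C\rvert\Big(\Lambda\rho(0)\delta^d-\max_{B_r}\lvert\partial_t^2G\rvert\Big).
\]
So the property places no restriction on $F$ away from an arbitrarily thin tube around the axis.
\end{example}

On a bounded set, one direction can be upgraded to all directions at the price of an arbitrarily small change in $\partial_t^2F$.

\begin{lemma}\label{lem:transversal}
Let $F$ have the Anderson property along $\R e$, and let $r,\eta>0$. For all sufficiently large $\Lambda$, the function $\widetilde F=F-\eta t^2-\Lambda\lvert y\rvert^2$ has the Anderson property along $\R^d$ on $B_r$.
\end{lemma}
\begin{proof}
Let $x=(s,\xi)$ and $C+x\subseteq B_r$. The second and third derivatives of $F$ are bounded on $B_{2r}$, and $\lvert s\rvert\leq\lvert x\rvert\leq r$. Hence there is a constant $M$, depending only on $F$ and $r$, such that
\[
\big\lvert D^2F(z+\sigma x)[x,x]-D^2F(z+\sigma se)[se,se]\big\rvert\leq M\lvert\xi\rvert\lvert x\rvert,\qquad z\in C,\ \sigma\in[0,1].
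\]
Since $A_F(C,se)\geq 0$, it follows from \eqref{eq:A} that
\[
A_{\widetilde F}(C,x)\geq\big(2\eta s^2+2\Lambda\lvert\xi\rvert^2-M\lvert\xi\rvert\lvert s\rvert-M\lvert\xi\rvert^2\big)\lvert C\rvert .
\]
The right-hand side is non-negative as soon as $2\Lambda\geq M+M^2/(8\eta)$.
\end{proof}

The next theorem is the step from local to global. It is proved in Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:extension}
Let $F$ have the Anderson property along a subspace $E$ on $B_{15r}$. Then there is an even probability density $f\in C_c^\infty(\R^d)$ with the Anderson property along $E$ such that
\[
f=a+bF\quad\text{on } B_r
\]
for some constants $a,b>0$. The density $f$ is invariant under every orthogonal map that leaves $F$ invariant.
\end{theorem}

\begin{proposition}\label{prop:realize}
Let $F$ have the Anderson property along $\R e$, and let $r,\eta>0$. For all sufficiently large $\Lambda$ there are $f\in\mathcal{M}(\R^d)\cap C_c^\infty(\R^d)$ and $a,b>0$ such that
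\[
f(t,y)=a+b\big(F(t,y)-\eta t^2-\Lambda\lvert y\rvert^2\big)\quad\text{on } B_r .
\]
If $F$ is invariant under $(t,y)\mapsto(t,-y)$, then so is $f$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:transversal} on $B_{15r}$, then Theorem~\ref{thm:extension} with $E=\R^d$, and then \eqref{eq:criterion}.
\end{proof}

\section{Applications to sums of independent random vectors}\label{sec:applications}
In view of Corollary~\ref{cor:main}, one may ask which laws can be added to a monotone unimodal vector without destroying Anderson's inequality. Lemma~\ref{lem:DJ} gives a sufficient condition. For laws with compact support in a hyperplane the condition is also necessary.

\begin{proposition}\label{prop:characterization}
Let $\mu$ be a symmetric law on $\R^d$ whose support is a compact subset of a hyperplane through the origin. The following are equivalent.
\begin{enumerate}
\item $\mu\in\mathcal{C}(\R^d)$.
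\item $\mu*f\in\mathcal{M}(\R^d)$ for every $f\in\mathcal{M}(\R^d)\cap C_c^\infty(\R^d)$.
\item $\mu*f$ has a local maximum at the origin for every $f\in\mathcal{M}(\R^d)\cap C_c^\infty(\R^d)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first statement implies the second by Lemma~\ref{lem:DJ}, and the second implies the third by star unimodality. Suppose that the first fails. After a rotation, $\mu$ is carried by $\{t=0\}$, which we identify with $\R^{d-1}$. The uniform law on $K\in\K^{d-1}$ is the weak limit of the uniform laws on $[-1/n,1/n]\times K$, so $\mathcal{C}(\R^{d-1})\subseteq\mathcal{C}(\R^d)$ and $\mu\notin\mathcal{C}(\R^{d-1})$.

By the Hahn--Banach theorem, a bounded continuous function $q_0$ on $\R^{d-1}$ strictly separates $\mu$ from $\mathcal{C}(\R^{d-1})$. After adding a constant and passing to the even part, we may assume that $q_0$ is even, satisfies \eqref{eq:q}, and has $\int q_0\,d\mu<0$. Let $q=q_0*\gamma$, where $\gamma$ is a centred isotropic Gaussian density whose variance is so small that $\int q\,d\mu<0$. For $K\in\K^{d-1}$ the function $\mathbf{1}_K*\gamma$ is even and log-concave, so the layer-cake formula gives $\int_Kq=\int q_0\,(\mathbf{1}_K*\gamma)\geq 0$. Thus $q$ is smooth, even and satisfies \eqref{eq:q}.

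By Example~\ref{ex:dual}, $F=-t^2q(y)$ has the Anderson property along $\R e$. Apply Proposition~\ref{prop:realize} with $\eta=-\frac12\int q\,d\mu$ and with $B_r\supseteq\supp\mu+B_1$. The resulting density $f$ satisfies
\[
(\mu*f)(t,0)-(\mu*f)(0,0)=-bt^2\Big(\int q\,d\mu+\eta\Big)=b\eta t^2,\qquad\lvert t\rvert\leq 1,
\]
so the third statement fails.
\end{proof}

\begin{example}[Sherman's conjecture]
Let $f,h$ be as in Corollary~\ref{cor:main}. If either of them were central convex unimodal, Lemma~\ref{lem:DJ} would give $f*h\in\mathcal{M}(\R^d)$. Hence $\mathcal{M}(\R^d)\setminus\mathcal{C}(\R^d)$ contains smooth, compactly supported densities for every $d\geq 2$. That this set is non-empty for $d=2$ is the theorem of \citet{Wells1978}, which is not used in our proofs.
\end{example}

\begin{example}[Biased tests]
Suppose that $x+Z$ is observed, and that the hypothesis $x=0$ is accepted when the observation falls in a symmetric convex set $C$. If the error $Z$ is monotone unimodal, the power of the test is non-decreasing along rays, so the test is unbiased. Now let $Z=X+Y$, where $X$ and $Y$ are independent with the densities $f$ and $h$ of Corollary~\ref{cor:main}. There is an $x$ with $(f*h)(x)>(f*h)(0)$, and therefore
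\[
\mathbb{P}(x+Z\in C)>\mathbb{P}(Z\in C)
\]
when $C$ is a small centred ball. The test is biased, although every test of this form is unbiased for each of the two errors separately.
\end{example}

\begin{remark}
The two densities in Theorem~\ref{thm:main} are different. Our construction does not decide whether $f*f\in\mathcal{M}(\R^d)$ for every $f\in\mathcal{M}(\R^d)$, nor whether the support assumption in Proposition~\ref{prop:characterization} can be removed.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}
We prepare the proof of Theorem~\ref{thm:extension} with two lemmas. The first is a Poincar\'e inequality whose constant does not depend on the convex set. The second says that Pr\'ekopa's theorem tolerates a small failure of convexity near the origin, provided that the set over which one integrates is long.

\begin{lemma}\label{lem:poincare}
Let $D\subset\R^d$ be a compact convex set with non-empty interior that is not contained in $B_6$, and let $W\colon D\to\R^d$ be $C^1$. Then
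\[
\int_{D\cap B_2}\lvert W\rvert^2\leq 2^{d+1}\int_{(D\cap B_6)\setminus B_2}\lvert W\rvert^2+2^{d+5}\int_{D\cap B_6}\lVert\nabla W\rVert^2 .
\]
\end{lemma}
\begin{proof}
We may assume that $D$ meets $B_2$. By convexity, $D$ then contains a point $z^*$ with $\lvert z^*\rvert=6$. For $z\in D\cap B_2$ and $\sigma\in[0,\frac12]$, the point $z_\sigma=(1-\sigma)z+\sigma z^*$ lies in $D\cap B_6$, and $\lvert z_{1/2}\rvert\geq 2$. Since $\lvert z^*-z\rvert\leq 8$, the Cauchy--Schwarz inequality gives
\[
\lvert W(z)\rvert^2\leq 2\lvert W(z_{1/2})\rvert^2+64\int_0^{1/2}\lVert\nabla W(z_\sigma)\rVert^2\,d\sigma .
\]
Integrate over $z\in D\cap B_2$ and use that $z\mapsto z_\sigma$ is injective with Jacobian $(1-\sigma)^d\geq 2^{-d}$.
\end{proof}

\begin{lemma}\label{lem:prekopa}
Let $M>0$ and $\delta=2^{-d-5}\exp(-M)$. Suppose that $V\in C^\infty(\R^d)$ satisfies
\begin{equation}\label{eq:V}
\max_{B_6}V-\min_{B_6}V\leq M,\qquad D^2V\geq-\delta I\ \text{ on } B_2,\qquad D^2V\geq\tfrac12 I\ \text{ on }\R^d\setminus B_2 .
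\end{equation}
If $C\in\K^d$ is not contained in $B_6$, then $G(x)=\int_C\exp(-V(z+x))\,dz$ is log-concave on $\R^d$.
\end{lemma}
\begin{proof}
We may approximate $C$ from outside by sets in $\K^d$ with $C^\infty$ boundary \citep[Section~3.4]{Schneider2014}, and log-concavity passes to pointwise limits. So assume that $\partial C$ is smooth. Fix $x,\xi\in\R^d$ and put $D=C+x$. If $c\in C$ and $\lvert c\rvert>6$, then one of the points $x\pm c\in D$ has norm greater than $6$. Thus $D$ is not contained in $B_6$.

Let $\E$ and $\Var$ refer to the probability measure on $D$ with density proportional to $\exp(-V)$. Differentiation under the integral sign gives
\begin{equation}\label{eq:second}
-\partial_\xi^2\log G(x)=\E\big[D^2V[\xi,\xi]\big]-\Var(\partial_\xi V).
\end{equation}
Let $L=\Delta-\nabla V\cdot\nabla$, and let $\nu$ be the outer unit normal of $D$. The Neumann problem
\[
-L\psi=\partial_\xi V-\E[\partial_\xi V]\ \text{ in } D,\qquad\nabla\psi\cdot\nu=0\ \text{ on }\partial D,
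\]
has smooth data and a right-hand side of mean zero, so it has a solution $\psi$ that is smooth up to the boundary. By the equation and an integration by parts,
\begin{equation}\label{eq:variance}
\Var(\partial_\xi V)=\E\big[(L\psi)^2\big]=\E\big[D^2V[\xi,\nabla\psi]\big].
\end{equation}

Next we integrate Bochner's identity
\[
\tfrac12L\lvert\nabla\psi\rvert^2=\lVert D^2\psi\rVert^2+\nabla\psi\cdot\nabla L\psi+D^2V[\nabla\psi,\nabla\psi],
\]
as in \citet{Reilly1977}. The middle term on the right has expectation $-\E[(L\psi)^2]$. The expectation of the left-hand side is a positive multiple of the integral of $D^2\psi[\nabla\psi,\nu]\exp(-V)$ over $\partial D$. Differentiating the boundary condition in the tangential direction $\nabla\psi$ shows that $D^2\psi[\nabla\psi,\nu]=-\mathrm{II}(\nabla\psi,\nabla\psi)$, where the second fundamental form $\mathrm{II}$ is non-negative because $D$ is convex. Hence
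\begin{equation}\label{eq:reilly}
\E\big[(L\psi)^2\big]\geq\E\big[\lVert D^2\psi\rVert^2+D^2V[\nabla\psi,\nabla\psi]\big].
\end{equation}

By \eqref{eq:variance}, $\Var(\partial_\xi V)=2\,\E[D^2V[\xi,\nabla\psi]]-\E[(L\psi)^2]$. Insert this in \eqref{eq:second}, use \eqref{eq:reilly}, and put $W=\nabla\psi-\xi$. Together with \eqref{eq:V} this gives
\begin{align*}
-\partial_\xi^2\log G(x)&\geq\E\big[\lVert\nabla W\rVert^2+D^2V[W,W]\big]\\
&\geq\E\big[\lVert\nabla W\rVert^2+\tfrac12\lvert W\rvert^2\mathbf{1}_{\R^d\setminus B_2}\big]-\delta\,\E\big[\lvert W\rvert^2\mathbf{1}_{B_2}\big].
\end{align*}
The weight $\exp(-V)$ varies by a factor of at most $\exp(M)$ on $B_6$, so Lemma~\ref{lem:poincare} yields
\[
\E\big[\lvert W\rvert^2\mathbf{1}_{B_2}\big]\leq 2^{d+5}\exp(M)\,\E\big[\lVert\nabla W\rVert^2+\tfrac12\lvert W\rvert^2\mathbf{1}_{\R^d\setminus B_2}\big].
\]
By the choice of $\delta$, we conclude that $\partial_\xi^2\log G(x)\leq 0$.
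\end{proof}

\subsection{Proof of Theorem~\ref{thm:extension}}
By scaling we may take $r=1$. We begin with a log-concave function that is flat on $B_1$. Choose a smooth function $\lambda\geq 0$ on $[0,17)$ such that $\lambda=0$ on $[0,1]$, $\lambda\geq 4$ on $[\frac32,17)$, and $\lambda(s)=(17-s)^{-3}$ near $17$. Put
\[
v(s)=\int_0^s(s-\tau)\lambda(\tau)\,d\tau,\qquad
\Phi(z)=\begin{cases}\exp(-v(\lvert z\rvert)),&\lvert z\rvert<17,\\ 0,&\lvert z\rvert\geq 17.\end{cases}
\]
Near $17$, $v(s)$ equals $\frac12(17-s)^{-1}$ plus an affine function, so $\Phi\in C_c^\infty(\R^d)$. The function $\Phi$ is radial and log-concave, and $\Phi=1$ on $B_1$.

Let $\chi$ be smooth and radial, equal to $1$ on $B_{15}$ and supported in $B_{16}$. Set
\[
g=\chi F,\qquad f=\Phi+\varepsilon g .
\]
For small $\varepsilon>0$ the function $f$ is non-negative. It equals $1+\varepsilon F$ on $B_1$ and inherits the orthogonal symmetries of $F$. We show that, for small $\varepsilon$, $A_f(C,x)\geq 0$ for all $C\in\K^d$ and $x\in E$. Dividing $f$ by its integral then proves the theorem. There are three cases, and in each of them the restriction on $\varepsilon$ is independent of $C$ and $x$.

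\medskip
\emph{Case 1: $C$ is not contained in $B_6$.} For $n\geq 2$, let $\lambda_n$ be a smooth function on $[0,\infty)$ that agrees with $\lambda$ on $[0,17-\frac1n]$ and is at least $4$ on $[\frac32,\infty)$. Define $v_n$ from $\lambda_n$ as above and put $\Phi_n(z)=\exp(-v_n(\lvert z\rvert))$. Then $\Phi_n=\Phi$ on $B_{16}$, and $\Phi_n\to\Phi$ uniformly. The Hessian of $v_n(\lvert z\rvert)$ has eigenvalues $v_n''(s)$ and $v_n'(s)/s$, where $s=\lvert z\rvert$. These are non-negative. For $s\geq 2$ they are at least $1$, since $v_n'(s)\geq 4(s-\frac32)\geq s$.

Write $\Phi_n+\varepsilon g=\exp(-V_n)$, that is,
\[
V_n(z)=v_n(\lvert z\rvert)-\log\big(1+\varepsilon g(z)/\Phi_n(z)\big).
\]
The last term is supported in $B_{16}$, does not depend on $n$, and tends to zero in $C^2$ as $\varepsilon\to 0$. For small $\varepsilon$, every $V_n$ therefore satisfies \eqref{eq:V} with $M=v(6)+1$. Applying Lemma~\ref{lem:prekopa} and letting $n\to\infty$, we find that $G(x)=\int_Cf(z+x)\,dz$ is log-concave. It is also even, so it is non-increasing along rays from the origin. Thus $A_f(C,x)=-x\cdot\nabla G(x)\geq 0$.

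\medskip
\emph{Case 2: $C\subseteq B_6$ and $\lvert x\rvert\leq 9$.} Here $C+x\subseteq B_{15}$, so $A_g(C,x)=A_F(C,x)\geq 0$ by assumption. Anderson's theorem gives $A_\Phi(C,x)\geq 0$. Hence $A_f(C,x)\geq 0$.

\medskip
\emph{Case 3: $C\subseteq B_6$ and $\lvert x\rvert>9$.} Every $z\in C+x$ satisfies $\lvert z\rvert\geq 3$ and
\[
\frac{x\cdot z}{\lvert z\rvert}\geq\lvert x\rvert\,\frac{\lvert x\rvert-6}{\lvert x\rvert+6}\geq\frac{\lvert x\rvert}{5}.
\]
Let $m>0$ be the minimum of $v'\exp(-v)$ on $[3,16]$. On $C+x$ we have $-x\cdot\nabla\Phi\geq 0$, and on $(C+x)\cap B_{16}$ we have $-x\cdot\nabla\Phi\geq m\lvert x\rvert/5$. Since $g$ is supported in $B_{16}$, the condition $\varepsilon\max\lvert\nabla g\rvert\leq m/5$ gives $-x\cdot\nabla f\geq 0$ on $C+x$. Hence $A_f(C,x)\geq 0$.\qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
We construct three densities $w$, $h$ and $f$, each on a larger scale than the previous one.

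Let $\beta\in C^\infty(\R^{d-1})$ be even, non-negative, not identically zero, and supported in $\{\frac13<\lvert y\rvert<\frac12\}$. Put
\[
q(y)=2^{d-1}\beta(2y)-\beta(y).
\]
For $K\in\K^{d-1}$ we have $\int_Kq=\int_{2K}\beta-\int_K\beta\geq 0$, so $q$ satisfies \eqref{eq:q}. Let $\rho\in C^\infty(\R^{d-1})$ be even, non-negative and supported in $\{\lvert y\rvert<\frac16\}$, with $\rho(0)>0$. The functions $\rho$, $\beta(2\,\cdot)$ and $\beta$ have disjoint supports, and
\begin{equation}\label{eq:orthogonal}
\int q=0,\qquad\int q\rho=0,\qquad\int q\beta=-\int\beta^2 .
\end{equation}

\medskip
\emph{The density $w$.} By Example~\ref{ex:axis}, the function $\varphi''(t)\beta(y)-\Lambda_1t^2\rho(y)$ has the Anderson property along $\R e$ on $B_{45}$ when $\Lambda_1$ is large. Theorem~\ref{thm:extension} provides an even density $w\in C_c^\infty(\R^d)$ with the Anderson property along $\R e$ such that
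\[
w(t,y)=a_1+b_1\big(\varphi''(t)\beta(y)-\Lambda_1t^2\rho(y)\big)\quad\text{on } B_3 .
\]
Put $c=b_1\int\beta^2>0$ and $\eta=c\varepsilon/8$. Let $\kappa\in C^\infty(\R)$ be an even probability density, non-increasing on $[0,\infty)$ and supported in $[-1,1]$, that is so concentrated that
\begin{equation}\label{eq:kappa}
\lvert\kappa*\varphi''-\varphi''\rvert<\varepsilon/2\quad\text{on }[-1,1].
\end{equation}
If $\lvert s\rvert\leq 1$ and $\kappa(t)q(y)\neq 0$, then $(s-t,-y)\in B_3$. Hence \eqref{eq:orthogonal} gives
\begin{equation}\label{eq:pairing}
\int_{\R^d}\kappa(t)q(y)\,w(s-t,-y)\,dt\,dy=-c\,(\kappa*\varphi'')(s),\qquad\lvert s\rvert\leq 1 .
\end{equation}

\medskip
\emph{The density $h$.} Let $\theta$ be even with $\theta''=\kappa$. By Example~\ref{ex:dual}, the function $-\theta(t)q(y)$ has the Anderson property along $\R e$. Proposition~\ref{prop:realize} gives $h\in\mathcal{M}(\R^d)\cap C_c^\infty(\R^d)$ with
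\[
h(t,y)=a_2-b_2\big(\theta(t)q(y)+\eta t^2+\Lambda_2\lvert y\rvert^2\big)
\]
on a ball containing $\supp w+B_2$. In that ball $\partial_t^2h=-b_2(\kappa(t)q(y)+2\eta)$. Since $w$ is an even probability density, \eqref{eq:pairing} yields
\begin{equation}\label{eq:wh}
\partial_t^2(w*h)(s,0)=b_2\big(c\,(\kappa*\varphi'')(s)-2\eta\big),\qquad\lvert s\rvert\leq 1 .
\end{equation}

\medskip
\emph{The density $f$.} Apply Proposition~\ref{prop:realize} to $w$, with $b_2\eta$ in place of $\eta$. This gives $f\in\mathcal{M}(\R^d)\cap C_c^\infty(\R^d)$ with
\[
f(t,y)=a_3+b_3\big(w(t,y)-b_2\eta t^2-\Lambda_3\lvert y\rvert^2\big)
\]
on a ball containing $\supp h+B_2$. The densities $w$ and $h$ are already fixed, so we may take $2\Lambda_3>\max\lVert D^2(w*h)\rVert$. Convolution with the even probability density $h$ changes a quadratic form only by an additive constant. Therefore, for some $a_4\in\R$,
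\begin{equation}\label{eq:fh}
(f*h)(t,y)=a_4+b_3\big((w*h)(t,y)-b_2\eta t^2-\Lambda_3\lvert y\rvert^2\big)\quad\text{on } B_2 .
\end{equation}

Let $b=b_2b_3c$, and choose $a$ so that $p(0)=\varphi(0)$. By \eqref{eq:wh} and \eqref{eq:fh},
\[
p''=\kappa*\varphi''-4\eta/c=\kappa*\varphi''-\varepsilon/2\quad\text{on }[-1,1],
\]
and \eqref{eq:kappa} gives $\lvert p''-\varphi''\rvert<\varepsilon$ there. Both $p$ and $\varphi$ are even, so $p'(0)=\varphi'(0)=0$, and the bounds for $j=0,1$ follow by integration.

The densities $w$, $h$ and $f$ are invariant under $(t,y)\mapsto(t,-y)$, and hence so is $f*h$. Thus $\nabla_y(f*h)$ and $\partial_t\nabla_y(f*h)$ vanish on the axis $\{y=0\}$. By \eqref{eq:fh} and the choice of $\Lambda_3$, the Hessian of $f*h$ in the variable $y$ is negative definite on $B_1$. If $\lvert t\rvert\leq 1$, $p'(t)=0$ and $p''(t)<0$, then $(t,0)$ is consequently a critical point of $f*h$ with negative definite Hessian. This proves Theorem~\ref{thm:main}.

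\medskip
For Corollary~\ref{cor:main}, the case $d=1$ is Wintner's theorem. For $d\geq 2$, take $\varphi(t)=-\cos(2\pi Nt)$. This function has $\varphi''(0)>0$ and has $N$ non-degenerate local maxima in $(0,1)$. For small $\varepsilon$ the same is true of $p$. So $f*h$ has at least $N$ strict local maxima and has no local maximum at the origin. It is therefore not star unimodal about any point, and $f*h\notin\mathcal{M}(\R^d)$. Finally, if $f\otimes h$ were monotone unimodal, then Definition~\ref{def:MU}, applied to the symmetric convex sets $\{(z,z'):z+z'\in C\}$ and the shifts $(x,0)$, would give $f*h\in\mathcal{M}(\R^d)$.\qed

\end{document}
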